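\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Vsf}{\mathsf{V}}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\ban}{\mathsf{ban}}
\newcommand{\Zsum}{Z_{\mathsf{sum}}}
\newcommand{\Zprod}{Z_{\mathsf{prod}}}
\newcommand{\dvec}{\mathbf{d}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
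\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title[The product formula for the banana manifold]{A short proof of the product formula for the banana manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The banana manifold is a small resolution of the fiber square of a rational elliptic surface. Bryan showed that its Donaldson-Thomas partition function in fiber classes is an infinite product whose exponents are the coefficients of a ratio of theta functions. His proof depends on the McKay correspondence for equivariant elliptic genera. We give a proof which does not use elliptic genera. A residue identity for adding a box to a partition controls the poles of the logarithm of the partition function. The symmetry of the three banana curves then turns the first discrepancy between the two sides into a modular form which vanishes to too high an order at the cusp.
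\end{abstract}

\maketitle

\section{Introduction}

\subsection{Donaldson-Thomas invariants.}
Let $X$ be a projective Calabi-Yau threefold, and let $\Hilb^{\beta,n}(X)$ be the Hilbert scheme of subschemes $Z$ of dimension at most one with $[Z]=\beta$ and $\chi(\OO_Z)=n$. The Donaldson-Thomas invariant is its Euler characteristic weighted by Behrend's function $\nu$ \cite{Behrend}. Recall that $\nu$ is \'etale local, is multiplicative on products, and equals $(-1)^{\dim}$ on a smooth scheme. The partition function of a lattice $\Gamma\subset H_2(X,\ZZ)$ is
\[
Z_\Gamma(X)=\sum_{\beta\in\Gamma}\sum_{n\in\ZZ} e\bigl(\Hilb^{\beta,n}(X),\nu\bigr)\,Q^\beta(-p)^n .
\]

\subsection{The banana manifold and its partition function.}
Let $S\to\PP^1$ be a generic rational elliptic surface, so that it has a section and twelve nodal fibers. The \emph{banana manifold} is the blowup
\[
X=X_{\ban}=\Bl_\Delta(S\times_{\PP^1}S)
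\]
along the diagonal. The smooth fibers of $\pi:X\to\PP^1$ are Abelian surfaces. Each of the other twelve fibers is singular along three rational curves $C_1,C_2,C_3$, which pass through two common points. Their classes are a basis of a lattice $\Gamma$. We will see that the other classes killed by $\pi_*$ have vanishing invariants, so one may equally sum over $\Ker\pi_*$. For $\beta=\sum d_iC_i$ put $Q^\beta=Q_1^{d_1}Q_2^{d_2}Q_3^{d_3}$ and
\[
\|\dvec\|=2d_1d_2+2d_2d_3+2d_3d_1-d_1^2-d_2^2-d_3^2 .
\]

\begin{theorem}[Bryan \cite{Bryan}]\label{thm:main}
Define integers $c(a,k)$, zero for $a<-1$, by expanding
\[
\sum_{a\ge-1}\sum_{k\in\ZZ}c(a,k)\,t^ap^k=
\frac{\sum_{k\in\ZZ}t^{k^2}(-p)^k}{\Bigl(\sum_{k\in\ZZ+\frac12}t^{2k^2}(-p)^k\Bigr)^2}
\]
in increasing powers of $t$ and then of $p$.\footnote{The statement in \cite{Bryan} calls these integers positive. Both signs occur, as is also computed there: $c(-1,k)=-k$ for $k>0$.} Then
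\[
Z_\Gamma(X_{\ban})=\prod_{d_1,d_2,d_3\ge0}\ \prod_k
\bigl(1-p^kQ_1^{d_1}Q_2^{d_2}Q_3^{d_3}\bigr)^{-12c(\|\dvec\|,k)},
\]
where $k\in\ZZ$ if $\dvec\neq0$ and $k>0$ if $\dvec=0$.
\end{theorem}

\subsection{Earlier work and the present proof.}
Bryan localizes $Z_\Gamma(X)$ to a sum of topological vertices over three partitions. Following Hollowood, Iqbal and Vafa \cite{HIV} (see also \cite{LLZ}), he sums over two of them and obtains the generating function of the equivariant elliptic genera of $\Hilb(\CC^2)$. The product then comes from the Dijkgraaf-Moore-Verlinde-Verlinde formula \cite{DMVV}. This is the deep step. It is a theorem of Waelder \cite{Waelder}, built on the McKay correspondence of Borisov and Libgober \cite{BL}. Leigh's refinement \cite{Leigh} does the summation with vertex operators, but it also obtains the product from Waelder's theorem. The recent paper \cite{BT} quotes Bryan's computation.

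We replace that step by the two short arguments of \S\ref{sec:poles} and \S\ref{sec:end}. The vertex sum is symmetric in the three banana curves, so its first discrepancy from the product vanishes to high order in a modular parameter $q$. The discrepancy is also an elliptic function of $\log p$. We show that its leading coefficient at any pole gives a modular form for the full modular group, of weight too small for such vanishing.

The reduction to the vertex sum follows Bryan's outline. We use translations of finite order in place of Mordell-Weil groups of formal neighborhoods, and we compute the signs directly. Apart from standard foundations and textbook identities, we quote only the Schur function formula for the vertex \cite{ORV} and two local statements about $\nu$ \cite{Behrend}.

Several ideas have earlier sources. The residue identity goes back to Kerov's transition probabilities \cite{Kerov}, and summing it over partitions is the mechanism of Nekrasov's Dyson-Schwinger equations \cite{Nekrasov}. Pole statements like Corollary~\ref{cor:poles} were proved for local toric surfaces by Konishi \cite{Konishi}. Cyclic symmetry of the vertex was used in \cite{INRS} for the $q=0$ case of the hook length identity below. Playing a symmetry against the order of vanishing of a Jacobi form is Aoki's method for estimating Siegel modular forms \cite{Aoki}.

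\section{The coefficients $c(a,k)$ and Jacobi forms}\label{sec:coeff}

We use the variables
\[
y=e^{2\pi iz}=Q_1,\qquad q=e^{2\pi i\tau}=Q_1Q_2,\qquad Q=Q_1Q_3,\qquad p=e^{2\pi i\lambda},
\]
and the abbreviations
\[
\kappa=\kappa(p)=(1-p)(1-p^{-1}),\qquad U=\frac{Q_1+Q_2-2q}{1-q},\qquad c_a(p)=\sum_kc(a,k)p^k .
\]
The plethystic exponential is $\Exp(f)=\exp\sum_{k\ge1}\frac1kf(p^k,Q_1^k,Q_2^k,Q_3^k)$. Let $\theta(\tau,z)=\sum_{k\in\ZZ+\frac12}q^{k^2/2}(-y)^k$ and
\begin{equation}\label{eq:phi}
\phi(\tau,z,\lambda)=\frac{\theta(\tau,z+\lambda)\,\theta(\tau,z-\lambda)}{\theta(\tau,\lambda)\,\theta(\tau,-\lambda)}
=\frac{\Exp\bigl(-U(p+p^{-1})\bigr)}{y\,\kappa}.
\end{equation}
The second equality is the Jacobi triple product. The next two lemmas are elementary expansions (cf.\ \cite{Bryan,DMVV}).

\begin{lemma}\label{lem:coeff}
We have $\kappa c_a\in\ZZ[p^{\pm1}]$, $c_{-1}=1/\kappa$, $c_0=1-2/\kappa$, and
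$\phi=\sum_{n,l}c_{4n-l^2}(p)\,q^ny^l$.
\end{lemma}

\begin{proof}
By definition $\sum_a c_aq^{a/4}=\theta(\tau,\lambda)^{-2}\sum_{b\in\ZZ}q^{b^2/4}(-p)^b$, and by the triple product $\theta(\tau,\lambda)^2\in q^{1/4}\kappa\,(1+q\ZZ[p^{\pm1}][[q]])$. This gives the first three claims. It also shows that odd $b$ contribute to $a\equiv0$ and even $b$ to $a\equiv-1$ modulo $4$. Multiplying the two series in the numerator of $\phi$ gives
\[
\phi=\theta(\tau,\lambda)^{-2}\sum_{l+b\text{ odd}}q^{(l^2+b^2)/4}\,y^l(-p)^b,
\]
and the last claim follows on taking the coefficient of $y^l$.
\end{proof}

Let $\Zprod$ be the product in Theorem~\ref{thm:main} with $12$ replaced by $1$.

\begin{lemma}\label{lem:prod}
We have $\Zprod=Z_0\cdot\exp\sum_{m\ge1}\phi_mQ^m$, where
\[
Z_0=\Exp\Bigl(\frac q{1-q}+\frac{U-2}\kappa\Bigr),\qquad
\phi_m=\frac1m\sum_{ad=m}\ \sum_{b\bmod d}\phi\Bigl(\frac{a\tau+b}d,az,a\lambda\Bigr).
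\]
\end{lemma}

\begin{proof}
If $d_3=0$ then $\|\dvec\|=-(d_1-d_2)^2$, so these factors multiply to
\[
\Exp\Bigl(\frac{Q_1+Q_2}{1-q}\,c_{-1}+\frac{q}{1-q}\,c_0+(c_0-1)\Bigr)=Z_0 .
\]
If $d_3=d>0$, put $n=d_2$ and $l=d_1-d_2-d_3$. Then $Q^\beta=q^ny^lQ^d$ and $\|\dvec\|=4nd-l^2$. The condition $d_1\geq0$ can be dropped, since $d_1<0$ forces $\|\dvec\|<-1$. So the product of these factors has logarithm
\[
\sum_{a,d\ge1}\frac{Q^{ad}}a\sum_{n,l}c_{4nd-l^2}(p^a)\,q^{an}y^{al}.
\]
The inner sum is $\frac1d\sum_{b\bmod d}\phi(\frac{a\tau+b}d,az,a\lambda)$ by Lemma~\ref{lem:coeff}.
\end{proof}

\begin{definition}\label{def:J}
Let $\cJ_m$ be the space of meromorphic functions $f(\tau,z,\lambda)$ on $\HH\times\CC^2$ such that
\begin{enumerate}
\item[(a)] $f\bigl(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d},\frac\lambda{c\tau+d}\bigr)=e^{2\pi imcz^2/(c\tau+d)}f(\tau,z,\lambda)$ for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\ZZ)$;
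\item[(b)] the shifts $z\mapsto z+1$ and $z\mapsto z+\tau$ multiply $f$ by $1$ and $q^{-m}y^{-2m}$;
\item[(c)] $f$ is $(\ZZ+\ZZ\tau)$-periodic in $\lambda$, and for some integer $K\geq 1$ it is holomorphic wherever $K\lambda\notin\ZZ+\ZZ\tau$.
\end{enumerate}
\end{definition}

Clearly $\cJ_m\cJ_n\subset\cJ_{m+n}$. The transformation laws of $\theta$ give $\phi(\tau,z,h\lambda)\in\cJ_1$ for every integer $h\ge1$. The function $\phi_m$ is the $m$th Hecke transform of $\phi$, so $\phi_m\in\cJ_m$. This is the usual check \cite[Thm.~4.1]{EZ}, with $\lambda$ carried along: (b) and (c) hold term by term, and (a) holds because $SL_2(\ZZ)$ permutes the cosets of the matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$.

\section{Localizing the partition function}\label{sec:loc}

\subsection{Overview.}
For a partition $R$, let $R'$ be its conjugate and let $\|R\|^2$ be the sum of the squares of its parts. The topological vertex $\Vsf_{R_1R_2R_3}(p)$ counts 3D partitions with legs $R_1,R_2,R_3$ by their normalized volume, in which a box lying in $j$ legs counts $1-j$. The legs are oriented cyclically, so that $\Vsf_{R_1R_2R_3}=\Vsf_{R_2R_3R_1}$. Put
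\[
\Zsum=\sum_{R_1,R_2,R_3}\Vsf_{R_1R_2R_3}\Vsf_{R'_1R'_2R'_3}\prod_{i=1}^3(-Q_i)^{|R_i|}\,p^{\frac12(\|R_i\|^2+\|R_i'\|^2)} .
\]
This section proves the following.

\begin{proposition}\label{prop:loc}
$Z_\Gamma(X)=\Zsum^{12}$, and the classes in $\Ker\pi_*$ outside $\Gamma$ have vanishing invariants.
\end{proposition}

We use the standard model of a singular fiber, which is verified in \S\ref{sec:geom}.

\begin{proposition}\label{prop:model}
Let $W\subset X$ be the preimage of a small disc about a critical value of $\pi$.
\begin{enumerate}
\item $W$ is the quotient by $\ZZ^2$ of an open subset of a smooth toric threefold. The two common points $o,o'$ of the $C_i$ have toric coordinates $x_i$ and $x_i'$ in which $C_i$ is the $i$th axis and $\pi$ is $s=x_1x_2x_3$. Along $C_i$ they are related by
\begin{equation}\label{eq:glue}
x_i'=x_i^{-1},\qquad x_j'=x_ix_k\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}
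\item The subtorus $T\cong(\CC^*)^2$ fixing $s$ acts holomorphically on $W$ and preserves the volume form. Each finite subgroup acts algebraically on an \'etale neighborhood of the fiber.
\item The classes $[C_i]$ are independent and are the same for all twelve fibers.
\end{enumerate}
\end{proposition}

\subsection{Reduction to $T$-fixed subschemes.}
For $b\in\PP^1$, let $\Hilb_b^{\beta,n}$ be the locus of subschemes set-theoretically supported on $\pi^{-1}(b)$. Let $Z_b$ be the generating function of the numbers $e(\Hilb_b^{\beta,n},\nu)$, where $\nu$ is restricted from $\Hilb(X)$.

\begin{lemma}\label{lem:fibers}
If the fiber over $b$ is smooth, then $Z_b=1$. If it is singular, then $e(\Hilb_b^{\beta,n},\nu)=e((\Hilb_b^{\beta,n})^T,\nu)$.
\end{lemma}

\begin{proof}
Let $G$ be the Abelian surface $\pi^{-1}(b)$ in the first case and $T$ in the second. Fix a prime $\ell$. The finite group $G[\ell^k]$ acts on an \'etale neighborhood of the fiber; in the first case this is because torsion points extend \'etale locally to torsion sections. It therefore acts on $\Hilb_b^{\beta,n}$ preserving $\nu$, and $e(\Hilb_b^{\beta,n},\nu)$ is congruent modulo $\ell$ to the contribution of its fixed locus.

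These fixed loci are closed and decrease with $k$, so they stabilize. The $\ell$-power torsion is dense in the Abelian surface, respectively in $(S^1)^2\subset T$. So the stable locus can contain only the empty subscheme in the first case, and it is the $T$-fixed locus in the second. The congruence holds for every $\ell$, so it is an equality.
\end{proof}

Send a subscheme with $\pi_*\beta=0$ to its image, a finite subset of $\PP^1$. Near a disjoint union the Hilbert scheme is \'etale locally a product, so the preimage of a subset $B$ contributes $\prod_{b\in B}(Z_b-1)$. This vanishes unless $B$ consists of critical values. Integrating over $B$ with respect to Euler characteristic, we find that the partition function of $\Ker\pi_*$ is the product of the $Z_b$ over the twelve critical values. It remains to show that each of these equals $\Zsum$.

\subsection{The fixed subschemes and their signs.}
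Let $Z$ be a $T$-fixed subscheme supported on a singular fiber, and hence on $C_1\cup C_2\cup C_3$. Let $V_Z$ be the Zariski tangent space of $\Hilb(X)$ at $Z$. The next three lemmas are the analogues for $W$ of results in \cite{MNOP,BF}. We prove them because the $T$-action is only holomorphic.

\begin{lemma}\label{lem:monomial}
The ideal of $Z$ is monomial at $o$ and at $o'$, and $V_Z^T=0$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be $\CC$ or $\CC[\epsilon]/\epsilon^2$. It suffices to show that a $T$-invariant ideal $I$ at $o$, with $\Bbbk$-flat quotient supported on the axes, is monomial. It is generated by weight vectors and contains a power of $s$, so we may work in $\Bbbk[x_1,x_2,x_3]$.

Each weight space of this ring is freely generated over $\Bbbk[s]$ by a monomial. By flatness the weight space $I_\chi$ is generated by an element $g_\chi$ which is that monomial times a monic polynomial in $s$. Multiplying by the three variables in turn, we get
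\[
x_1g_\chi=a\,g_{\chi'},\qquad x_2g_{\chi'}=b\,g_{\chi''},\qquad x_3g_{\chi''}=c\,g_\chi
\]
with $a,b,c\in\Bbbk[s]$ monic and $abc=s$. So each of $a,b,c$ is $1$ or $s$, and all the $g_\chi$ agree up to Laurent monomials. One of them is $(x_1x_2)^K$ for $K$ large. Hence all are monomials.
\end{proof}

Thus $Z$ is given by two 3D partitions. By \eqref{eq:glue} their legs are $(R_1,R_2,R_3)$ and $(R_1',R_2',R_3')$, and every such pair occurs. A box $(a,b)\in R_i$, with $a,b\geq0$, spans a copy of $\OO_{C_i}(a+b)$. So $d_i=|R_i|$, and the \v Cech complex of the two charts shows that $n=\chi(\OO_Z)$ is the sum of the two normalized volumes and
\[
\sum_i\sum_{(a,b)\in R_i}(a+b+1)=\tfrac12\sum_i\bigl(\|R_i\|^2+\|R_i'\|^2\bigr).
\]
Proposition~\ref{prop:loc} now follows from $\nu(Z)=(-1)^{n+d_1+d_2+d_3}$, which is the content of the next two lemmas.

\begin{lemma}
$\nu(Z)=(-1)^{\dim V_Z}$.
\end{lemma}

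\begin{proof}
Write $V=V_Z$. Since $V^T=0$, for each large prime $\ell$ there is $g\in T$ of order $\ell$ with $V^g=0$. It acts on the \'etale germ of $\Hilb(X)$ at $Z$. Embed this germ equivariantly in $(V,0)$, with ideal $J\subset\mathfrak m^2$, and take coordinates which diagonalize $g$. Behrend's results \cite[Props.~3.14 and 4.22]{Behrend} say the following.
\begin{itemize}
\item The symmetric obstruction theory of $\Hilb(X)$ is locally induced by a $1$-form $\omega$ on $V$ whose coefficients generate $J$ and which has $d\omega\in J\Omega^2$.
\item For any form with these two properties, $\nu(Z)$ is the linking number, in a small sphere about the origin of $V\times V^*$, of the graphs of $x\mapsto\bar x$ and of $\omega/\eta$, where $0<\eta\ll1$.
\end{itemize}

The surjection $V\to J/\mathfrak mJ$ given by $\omega$ is dual to the obstruction map $(J/\mathfrak mJ)^*\to\Ext^2(I_Z,I_Z)_0\cong V^*$. This map depends only on a neighborhood of $Z$ and its volume form, because $R\mathcal Hom(I_Z,I_Z)_0$ is supported on $Z$. It therefore commutes with $g$. So the average of $\omega$ over $\langle g\rangle$ gives the same surjection, and by Nakayama's lemma it has the same two properties. We may thus assume that $\omega$ is invariant.

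The linking number is the intersection number of the two graphs inside the ball. They meet transversally at the origin, with the same sign as for $\omega=0$, namely $(-1)^{\dim V}$. Elsewhere $\langle g\rangle$ acts freely and preserves the oriented graphs, so the rest of the intersection contributes a multiple of $\ell$. Now let $\ell$ grow.
\end{proof}

\begin{lemma}
$\dim V_Z\equiv n+d_1+d_2+d_3\pmod2$.
\end{lemma}

\begin{proof}
Write $\chi(\,,)=\sum(-1)^i\Ext^i$ as a character of $T$, and use a bar for duals. Serre duality gives $\chi(\mathcal F,\cE)=-\overline{\chi(\cE,\mathcal F)}$ and the usual formula
\[
V_Z-\overline V_Z=\chi(\OO,\OO_Z)+\chi(\OO_Z,\OO)-\chi(\OO_Z,\OO_Z).
\]

We induct on $\sum d_i$, and on $n$ when $\sum d_i=0$. If $Z\ne\emptyset$, then $\OO_Z$ has a monomial subsheaf $\cE$ of one of two kinds. If $Z$ is finite, take $\cE$ of length one, say at $o$. If, say, $R_1$ has a corner box $(a,b)$, take the line bundle on $C_1$ generated in the two charts by $x_1^Kx_2^ax_3^b$ and $x_1'^Kx_2'^bx_3'^a$, with $K$ large. In both cases $\chi(\cE,\cE)=B-\overline B$, where $B=1-T_oX$ for the point and $B=1$ for the line bundle, since $C_1$ has normal bundle $\OO(-1)^{2}$.

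Let $\OO_{Z_1}=\OO_Z/\cE$ and $I=I_{Z_1}$. Subtracting the formulas for $Z$ and $Z_1$ shows that
\[
V_Z-V_{Z_1}-\chi(I,\cE)+B
\]
is self-dual. Its dimension therefore has the parity of its constant term. We claim that $\chi(I,\cE)$ has constant term $1$. Granting this, the displayed character has constant term $0$ by Lemma~\ref{lem:monomial}. By Riemann-Roch $\chi(I,\cE)$ has dimension $\chi(\cE)$, so
\[
\dim V_Z-\dim V_{Z_1}\equiv\chi(\cE)+\dim B \pmod 2.
\]
This is the induction step, since $\dim B$ is $-2$ for the point and $1$ for the line bundle.

To prove the claim we use the \v Cech complex. In the chart at $o$, a free resolution of $I$ has character $P=\prod_i(1-x_i)\cdot\sum_{\mu\in I}\mu$, where $\mu$ runs over monomials. This chart contributes the sum of the coefficients in $P$ of the monomials $\mu s^k$, with $\mu\in\cE$ and $k\in\ZZ$. Such a coefficient is the signed count of those of the eight monomials $\mu s^k/\delta$, $\delta\mid s$, which lie in $I$. Since $\cE$ is killed by $x_2$ and $x_3$, we have $\mu/x_2,\,\mu/x_3\notin I$. So all eight lie in $I$ if $k>0$, and none does if $k<0$. For $k=0$ the count is $1$ if $\mu/x_1\notin I$, that is, if $\mu$ is the generator of $\cE$, and it is $0$ otherwise. The chart therefore contributes $1$, which settles the case of a point. For the line bundle the second chart also contributes $1$, and so does the overlap, by the same count in the variables $x_2,x_3$. The total is $1+1-1$.
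\end{proof}

\section{Evaluating the vertex sum}\label{sec:vertex}

By Proposition~\ref{prop:loc}, Theorem~\ref{thm:main} follows from:

\begin{theorem}\label{thm:vertex}
$\Zsum=\Zprod$.
\end{theorem}

We first write $\Zsum$ in terms of $\phi$, then study the poles of its logarithm, and finally compare the two sides.

\subsection{Schur functions and hook lengths.}
A box in row $i$ and column $j$ has content $c=j-i$. Sums and products over $h\in R$ run over the hook lengths of $R$. Put
\[
D_R=1-\kappa\sum_{\square\in R}p^{c}=\sum_{\text{addable }\square}p^{c}-\sum_{\text{removable }\square}p^{c},\qquad
H_R=\sum_{h\in R}(p^h+p^{-h}).
\]
A bar now denotes $p\mapsto p^{-1}$. If $R$ has rows $r_i$ and columns $r_j'$, let
\[
A_R=\sum_{i\ge1}p^{\,i-\frac12-r_i}=\frac{p^{1/2}\,\overline D_R}{1-p}.
\]
Since $D_{R'}=\overline D_R$, we have the standard identity
\begin{equation}\label{eq:hook}
A_RA_{R'}+\frac1\kappa=\frac{1-D_R\overline D_R}{\kappa}=H_R .
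\end{equation}
For the second equality, note that the middle term is a Laurent polynomial fixed by the bar, so it is determined by its terms of degree $\le0$. These can be read off on the left, because $i+j-1-r_i-r_j'$ is minus the hook length if $(i,j)\in R$ and is positive otherwise.

In plethystic notation, the vertex formula \cite[(3.20), (3.21)]{ORV} is
\[
\Vsf_{R_1R_2R}=\Exp(-1/\kappa)\,p^{-\frac12(\|R_1\|^2+\|R_2'\|^2+\|R\|^2)}\,s_{R'}[A_\emptyset]\sum_\eta s_{R_1'/\eta}[A_R]\,s_{R_2/\eta}[A_{R'}].
\]
From \cite[I.3, I.5]{Macdonald} we take
\[
s_R[A_\emptyset]\,s_{R'}[A_\emptyset]=\prod_{h\in R}\frac{-1}{\kappa(p^h)},\qquad
s_{R/\eta}[-A]=(-1)^{|R|-|\eta|}s_{R'/\eta'}[A].
\]
Let $\Gsf_-(A)$ be the matrix with $(R,\eta)$ entry $s_{R/\eta}[A]$, let $\Gsf_+(A)$ be its transpose, and let $L$ be the diagonal matrix with entries $|R|$. Homogeneity and \cite[I.5, (5.10) and Exs.~26, 28]{Macdonald} give
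\begin{gather*}
\Gsf_-(A)\Gsf_-(B)=\Gsf_-(A+B),\qquad q^L\Gsf_-(A)=\Gsf_-(qA)q^L,\\
\Gsf_+(A)\Gsf_-(B)=\Exp(AB)\,\Gsf_-(B)\Gsf_+(A),\\
\tr\bigl(\Gsf_-(A)\,q^L\,\Gsf_+(B)\bigr)=\Exp\Bigl(\frac{q+AB}{1-q}\Bigr).
\end{gather*}
The next formula is from \cite{HIV}. We evaluate it as a trace, in the manner of \cite{RW,Leigh}.

\begin{lemma}\label{lem:sum}
$\Zsum=Z_0\cdot F$, where
\[
F=\sum_R\frac{Q_3^{|R|}\Exp(-UH_R)}{\prod_{h\in R}\kappa(p^h)}=\sum_RQ^{|R|}\prod_{h\in R}\phi(\tau,z,h\lambda).
\]
\end{lemma}

\begin{proof}
Insert the vertex formula in $\Zsum$. The explicit powers of $p$ cancel. Fix $R_3=R$, put $A=A_R$ and $A'=A_{R'}$, and conjugate the skew shapes in the second vertex, which absorbs the sign $(-1)^{|R_1|+|R_2|}$. The sum over $R_1,R_2$ becomes $\Exp(-2/\kappa)\,Q_3^{|R|}\prod_{h}\kappa(p^h)^{-1}$ times
\begin{align*}
&\tr\bigl(Q_1^L\,\Gsf_-(A)\,\Gsf_+(A')\,Q_2^L\,\Gsf_-(-A)\,\Gsf_+(-A')\bigr)\\
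&\qquad=\Exp(-Q_2AA')\,\tr\bigl(\Gsf_-((Q_1-q)A)\,q^L\,\Gsf_+((Q_2-1)A')\bigr)\\
&\qquad=\Exp\Bigl(\frac q{1-q}-UAA'\Bigr).
\end{align*}
Now apply \eqref{eq:hook}, and then \eqref{eq:phi}.
\end{proof}

\subsection{Poles at roots of unity.}\label{sec:poles}
Introduce independent variables $u_1,u_2,\dots$, and define
\[
w_0(R)=\prod_{h\in R}\frac1{\kappa(p^h)},\qquad
w(R)=Q_3^{|R|}\,w_0(R)\exp\Bigl(-\sum_{k\ge1}\frac{u_k}kH_R(p^k)\Bigr).
\]
Then $\widetilde F=\sum_Rw(R)$ becomes $F$ under $u_k=U(Q_1^k,Q_2^k)$. Let $\cA$ be the polynomial ring over $\QQ[p^{\pm1}]$ in symbols $D_k$, $k\in\ZZ\setminus\{0\}$. We evaluate $f\in\cA$ at a partition $R$ by setting $D_k=D_R(p^k)$, and we put
\[
\langle f\rangle=\widetilde F^{-1}\sum_Rw(R)f(R).
\]
The weights have poles of high order at roots of unity, but the averages have none.

\begin{lemma}\label{lem:loop}
For every $f\in\cA$, the coefficients of $\langle f\rangle$, as a series in $Q_3$ and the $u_k$, lie in $\QQ[p^{\pm1}]$.
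\end{lemma}

\begin{proof}
Write $D_R=\sum_be_b\,b$, where $b$ runs over the monomials $p^c$ of the addable boxes ($e_b=1$) and the removable boxes ($e_b=-1$). These monomials are distinct. Since $D_R\equiv1$ modulo $(p-1)^2$, we have $\sum e_b=1$ and $\prod b^{e_b}=1$. Let
\[
Y_R(x)=\prod_b(x-b)^{e_b}.
\]
Its expansions at $x=\infty$ and $x=0$ are the values at $R$ of
\[
Y^\infty=x\exp\Bigl(-\sum_{k\ge1}\frac{D_k}kx^{-k}\Bigr),\qquad
Y^0=-\exp\Bigl(-\sum_{k\ge1}\frac{D_{-k}}kx^{k}\Bigr).
\]
So by the residue theorem, for $\Phi\in\cA[x^{\pm1}]$, the sum of the residues of $\Phi\,Y_R^{\pm1}dx$ away from $0$ and $\infty$ is given by an element of $\cA$ independent of $R$.

Let $\rho_j\in\cA$ be this element for $x^jY_R\,dx$, where $j\in\ZZ$. The $\rho_j$ are the coefficients of $Y^\infty-Y^0$. Modulo these elements both series equal $x-1$, so every $D_k$ equals $1$. Hence
\begin{equation}\label{eq:ideal}
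\cA=\QQ[p^{\pm1}]+\sum_j\cA\,\rho_j .
\end{equation}

Now add to $R$ a box with monomial $a$, and call the result $R^+$. Then $D_{R^+}=D_R-\kappa a$, so \eqref{eq:hook} gives
\begin{equation}\label{eq:add}
H_{R^+}-H_R=\frac{D_R}a+a\overline D_R-\kappa=p+p^{-1}+\sum_{b\ne a}e_b\Bigl(\frac ba+\frac ab\Bigr).
\end{equation}
Consequently
\[
\frac{w_0(R)}{w_0(R^+)}=\kappa\prod_{b\ne a}\Bigl(-\frac{(a-b)^2}{ab}\Bigr)^{e_b}=\kappa\,a\,Y_R'(a)^2 .
\]
Also $Y_{R^+}=Y_R\cdot(x-ap)(x-a/p)/(x-a)^2$ has residue $\kappa a^2Y_R'(a)$ at $a$. Together these give the residue identity
\begin{equation}\label{eq:kerov}
w_0(R^+)\Res_{x=a}Y_{R^+}=w_0(R)\Res_{x=a}\frac x{Y_R}.
\end{equation}

For $f\in\cA$, let $f^+(x)$ be obtained by substituting $D_k-\kappa(p^k)x^k$ for $D_k$, and put
\[
G(x)=\exp\Bigl(-\sum_{k\ge1}\frac{u_k}k\bigl(D_kx^{-k}+D_{-k}x^k-\kappa(p^k)\bigr)\Bigr).
\]
By \eqref{eq:add} and \eqref{eq:kerov}, with $G$ and $f^+$ evaluated at $R$,
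\[
w(R^+)f(R^+)\Res_{x=a}x^jY_{R^+}=Q_3\,w(R)\Res_{x=a}\frac{x^{j+1}Gf^+}{Y_R}.
\]
Sum this over all pairs $(R,R^+)$. On the left $a$ runs over the poles of $Y_{R^+}$, and on the right over the poles of $1/Y_R$. We obtain
\[
\langle f\rho_j\rangle=Q_3\,\langle\tilde f\rangle\qquad\text{for some }\tilde f\in\cA[[u_1,u_2,\dots]].
\]
In view of \eqref{eq:ideal}, the lemma follows by induction on the power of $Q_3$.
\end{proof}

Put $E=\log(\Zsum/\Zprod)$. By Lemmas~\ref{lem:prod} and~\ref{lem:sum},
\begin{equation}\label{eq:E}
E=\log F-\sum_{m\ge1}\phi_mQ^m .
\end{equation}
Its coefficients, as a series in the $Q_i$, are rational functions of $p$.

\begin{corollary}\label{cor:poles}
The coefficient of $Q_1^{d_1}Q_2^{d_2}Q_3^{d_3}$ in $E$ is regular at $p=e^{2\pi i/N}$ unless $N$ divides both $d_1$ and $d_2$.
\end{corollary}

\begin{proof}
By \eqref{eq:hook},
\[
k\,\frac{\partial\log\widetilde F}{\partial u_k}=\frac{\langle D_kD_{-k}\rangle-1}{\kappa(p^k)}.
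\]
By Lemma~\ref{lem:loop} this is regular at $e^{2\pi i/N}$ unless $N\mid k$. So a term of $\log\widetilde F$ with a pole there involves only $Q_3$ and $u_N,u_{2N},\dots$, and the latter become series in $Q_1^N,Q_2^N$. The terms of $\phi_mQ^m$ are multiples of $c_{4nd-l^2}(p^a)(q^ny^lQ^d)^a$, which by Lemma~\ref{lem:coeff} are regular unless $N\mid a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vertex}.}\label{sec:end}
Write $E=\sum_{m\ge1}E_mQ^m$. The coefficient of $Q^m$ in $\log F$ is a homogeneous polynomial of degree $m$ in the functions $\phi(\tau,z,h\lambda)$. So by \eqref{eq:E}, $E_m$ is the $q$-expansion of an element of $\cJ_m$. On any compact set of $(z,\lambda)$ where $p^{m!}\neq1$, this expansion converges uniformly for small $q$. We may therefore take Laurent coefficients term by term.

Suppose that $E\neq0$, and let $m\geq1$ be least with $E_m\ne0$. Then $Q_3^m$ divides $E$. Both $\Zsum$ and $\Zprod$ are invariant under cyclic permutations of the $Q_i$, so $Q_2^m$ also divides $E$. Since
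\[
Q_1^{d_1}Q_2^{d_2}Q_3^m=q^{d_2}y^{d_1-d_2-m}Q^m,
\]
this means that $E_m=O(q^m)$.

If $E_m$ has no poles, it is independent of $\lambda$ by (c), and we put $N=1$ and $r=0$. Otherwise it has a pole at a torsion point $\lambda$ of some exact order $N\geq1$. The group $SL_2(\ZZ)$ is transitive on such points, so by (a) there is a pole of some order $r\ge1$ along $\lambda=1/N$. In either case define nonzero holomorphic functions $P$ and $f$, and an integer $j\geq0$, by
\[
E_m(\tau,z,\tfrac1N+\epsilon)=\epsilon^{-r}\bigl(P(\tau,z)+O(\epsilon)\bigr),\qquad
P(\tau,z)=z^j\bigl(f(\tau)+O(z)\bigr).
\]
By Corollary~\ref{cor:poles}, $y^mP$ is a series in $q^N$ and $y^{\pm N}$. This has two consequences.

First, $P$ vanishes to order $j$ at each of $z=0,\frac1N,\dots,\frac{N-1}N$. By (b), for general $\tau$ it has exactly $2m$ zeros modulo $\ZZ+\ZZ\tau$. Hence $j\le2m/N$.

Second, $g(\tau)=f(\tau/N)$ is a power series in $q$, of order at least $m/N$. Apply (a) to the matrix $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ at $\lambda=\tau+\frac1N+\epsilon$, and use periodicity in $\lambda$:
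\[
E_m\Bigl(\frac\tau{N\tau+1},\frac z{N\tau+1},\frac1N+\frac\epsilon{N\tau+1}\Bigr)
=e^{2\pi imNz^2/(N\tau+1)}E_m\Bigl(\tau,z,\frac1N+\epsilon\Bigr).
\]
Taking the coefficient of $\epsilon^{-r}z^j$ and replacing $\tau$ by $\tau/N$ gives
\[
g\Bigl(\frac\tau{\tau+1}\Bigr)=(\tau+1)^{j-r}g(\tau).
\]
The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ generate $SL_2(\ZZ)$, so $g$ is a nonzero modular form of weight $j-r$ for the full modular group. By the valence formula, its weight is at least twelve times its order at the cusp. Therefore
\[
\frac{12m}N\le j-r\le\frac{2m}N,
\]
which is impossible. So $E=0$, and Theorems~\ref{thm:vertex} and~\ref{thm:main} follow. \qed

\begin{remark}
By \eqref{eq:E}, the equation $E=0$ is the Dijkgraaf-Moore-Verlinde-Verlinde formula for $\CC^*$ acting on $\CC^2$ with opposite weights. The case of Waelder's theorem used in \cite{Bryan} is thus a consequence of the proof.
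\end{remark}

\section{Geometry of the singular fibers}\label{sec:geom}

We prove Proposition~\ref{prop:model}. The toric model is that of \cite[\S5]{KL}.

\subsection{The toric model.}
Near a nodal fiber, $S$ with its zero section is the Tate curve \cite[V.9--10]{BHPV}. This is the quotient by $u\mapsto su$ of the region where $|s|$ is small in the toric surface with charts $(s^{-k}u,\,s^{k+1}/u)$, $k\in\ZZ$. So $S\times_{\PP^1}S$ is locally a $\ZZ^2$-quotient of such a region in a toric threefold with coordinates $u,v,s$, whose fan is the cone over the tiling of the plane by unit squares.

At the singular point the diagonal has ideal $(u-v,\,s/u-s/v)$, and the ratio of these generators is $-s/uv$. Blowing up therefore cuts each square along its antidiagonal. Modulo $\ZZ^2$ there are two triangles and three edges, which give $o,o'$ and the $C_i$. The two charts are
\[
(x_1,x_2,x_3)=(u,\,v,\,s/uv),\qquad(x_1',x_2',x_3')=(s/u,\,s/v,\,uv/s).
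\]
This is \eqref{eq:glue} for $i=3$. Replacing $u$ by $su$, or $v$ by $sv$, in the second chart gives the other two cases. This proves (1).

The torus $T$ scales $u$ and $v$. The volume form is $ds\,du\,dv/uv$ times a holomorphic function on $W$, which must be a function of $s$, so it is invariant. An element of finite order is translation by a torsion section, and such a section is algebraic after an \'etale base change. The translation is then birational and holomorphic, hence regular. This proves (2).

\subsection{The classes of the banana curves.}
The two projections and the fiberwise sum are morphisms $f_1,f_2,f_3:X\to S$, given on $W$ by $u$, $v$ and $uv$. In the charts above, the fiber of $f_i$ over the node is $C_j\cup C_k$. So $[C_j]+[C_k]$ is the class of a general fiber of $f_i$. This class has degree $1-\delta_{il}$ on the pullback of the zero section by $f_l$. Hence the $[C_i]$ are independent, and the $2[C_i]$ do not depend on the singular fiber.

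It remains to exclude torsion. Take a loop which runs out along $C_1$ and back along $C_2$. Under the circle in $T$ fixing $x_2$, it sweeps out $C_1$. Moving the loop into a smooth fiber shows that $[C_1]$, and likewise each $[C_i]$, lies in the image of the second homology of that fiber. The monodromy group of $S$ is $SL_2(\ZZ)$, so this image is a quotient of the coinvariants $\bigl(\Lambda^2(\ZZ^2\oplus\ZZ^2)\bigr)_{SL_2(\ZZ)}\cong\ZZ^3$. It has rank three, so it is torsion free. This proves (3). \qed

\end{document}
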